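\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{rmk}{\par\medskip\noindent{\bf Remark}\ }{\hfill$\diamondsuit$\par\medskip}

\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}

\title{K\"ahler Mass and the Product Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Hein--LeBrun formula for the mass of an asymptotically locally Euclidean K\"ahler manifold. To leading order, the mass integrand is the coordinate divergence of the matrix $-(\det g)\,g^{-1}$. The equation $J^2=-I$ factors this matrix, and the product rule then yields two terms. One comes from a primitive of the Ricci form, and the other is exact. The proof treats all complex dimensions $m\geq 2$ at once, includes the uniqueness of the end, and needs only Chru\'sciel's fall-off conditions.
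\end{abstract}

Let $(M,g)$ be a complete, connected, non-compact Riemannian manifold of dimension $2m\geq 4$. Suppose that removing a compact set leaves finitely many {\em ends}, each identified with the quotient of the exterior of a ball in $\RR^{2m}$ by a finite group $G\subset \mathbf{O}(2m)$ acting freely there. The group may vary from end to end. Writing $r=|x|$, we call $(M,g)$ {\em asymptotically locally Euclidean}, or {\em ALE}, if
\begin{enumerate}[(i)]
\item $g$ is of class $C^2$, and its scalar curvature $s$ is integrable; and
\item for some $\tau>m-1$, in the coordinates of each end,
$$g_{ab}=\delta_{ab}+O(r^{-\tau}),\qquad \partial_c g_{ab}=O(r^{-\tau-1}).$$
\end{enumerate}
These are the conditions of Chru\'sciel \cite{chrusciel}; see also Bartnik \cite{bartnik}. With the normalization of \cite{HL}, the {\em mass} of an end is
$$
\mass(M,g)=\lim_{r\to\infty}\frac{(m-1)!}{4(2m-1)\pi^m}
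\int_{S_r/G}(\partial_a g_{a\ell}-\partial_\ell g_{aa})\,\mathbf{n}^\ell\, d\mathfrak{a},
$$
where $\mathbf{n}$ and $d\mathfrak{a}$ are the Euclidean outer unit normal and area element of the sphere $S_r=\{|x|=r\}$. Repeated indices are always summed.

Hein and LeBrun \cite{HL} discovered that this limit can be evaluated whenever $g$ is K\"ahler. On an ALE manifold, the map $H^2_c(M)\to H^2(M)$ of de Rham groups is bijective (Lemma \ref{club}); following them, we call its inverse $\clubsuit$. Their main theorem \cite[Theorem C]{HL} is the following.

\begin{main}[Hein--LeBrun]\label{formula}
Let $(M,g,J)$ be an ALE K\"ahler manifold of complex dimension $m\geq 2$, with K\"ahler form $\omega$, volume form $d\mu$ and first Chern class $c_1$. Then $M$ has exactly one end. In every asymptotic chart satisfying {\rm (ii)}, the limit defining the mass exists, and
$$
\mass(M,g)=-\frac{\langle\clubsuit(c_1),[\omega]^{m-1}\rangle}{(2m-1)\pi^{m-1}}
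+\frac{(m-1)!}{4(2m-1)\pi^m}\int_M s\,d\mu ,
$$
where $\langle\ ,\ \rangle$ pairs $H^2_c(M)$ with $H^{2m-2}(M)$ by integration.
\end{main}

In particular, the mass does not depend on the chart. Setting $s=0$ gives \cite[Theorem A]{HL}:

\begin{main}[Hein--LeBrun]\label{flat}
If $g$ is also scalar-flat, its mass depends only on the smooth manifold $M$ and the classes $c_1$ and $[\omega]$.
\end{main}

The standing hypotheses of \cite{HL} are somewhat stronger than ours. They require weighted $C^{1,\alpha}$ fall-off of the metric, and weighted $C^{2,\alpha}$ fall-off when $m=2$. LeBrun \cite{lebrun} later used four-dimensional symplectic topology to show that (i) and (ii) suffice when $m=2$. What is new here is therefore the proof, not the statement.

There are two things to prove. The first is that the mass integral is asymptotic to a multiple of $\int\theta\wedge\omega^{m-1}$, where $\theta$ is a primitive of the Ricci form. Hein and LeBrun give two arguments for this. One, for $m\geq 3$, constructs holomorphic coordinates at infinity and invokes the coordinate invariance of the mass. The other works in any chart. It is a calculation of several pages, in which $g$, $J$, $\omega$ and the Christoffel symbols are decomposed into types and a co-exact correction term is extracted. Yao \cite{yao} extended the formula to asymptotically conical manifolds. More recently, Ghosh \cite{ghosh} found a different proof, valid for one-ended almost-K\"ahler manifolds, which uses the spin$^c$ Dirac operator, its Weitzenb\"ock formula, and an adaptation of Witten's boundary calculation. We replace these arguments by differentiating the identity
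$$
-(\det g)\,g^{a\ell}=\bigl(\sqrt{\det g}\;J^a_b\bigr)\bigl(\sqrt{\det g}\;J^b_c\,g^{c\ell}\bigr)
$$
with respect to $x^a$, in the given real coordinates. The left side gives the mass integrand, in a form that goes back to Landau and Lifshitz \cite[\S 96]{LL}. On the right, differentiating the first factor gives $\theta$, and differentiating the second gives an exact form.

The second thing to prove is that there is only one end. In \cite{HL} and \cite{lebrun} this is done by compactifying $M$. However, Hein and LeBrun remark that it also follows from the pseudoconvexity of large spheres, for which see Kohn and Rossi \cite{KR} and Weber \cite{weber}. We take this route, but quote none of these results, because one Dirichlet problem and Stokes' theorem are enough. The idea is classical: to our knowledge, the use of a pseudoconvex boundary to force a harmonic function to be pluriharmonic goes back to Grauert and Riemenschneider \cite{GR}.

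We compute the mass integrand in \S\ref{integrand} and count the ends in \S\ref{ends}. In \S\ref{proof} we finish with Stokes' theorem, as Hein and LeBrun do. The elementary Lemmas \ref{limit} and \ref{club} are also theirs, and are reproved here. Apart from textbook differential geometry and topology, the only input is the solvability of the Dirichlet problem on a compact manifold with boundary. We do not revisit the applications of the formula in \cite{HL}, such as the Penrose-type inequality, which require additional complex geometry.

\section{The Mass Integrand}\label{integrand}

Let $(g,J)$ be a K\"ahler structure, so that $J$ is orthogonal and $\nabla J=0$. Since $g$ is $C^2$, the latter equation shows that $J$ is $C^2$. Put
$$\omega=g(J\cdot,\cdot),\qquad \Omega=\frac{\omega^{m-1}}{(m-1)!},\qquad d\mu=\frac{\omega^m}{m!}.$$
Every $1$-form $\phi$ satisfies
\begin{equation}\label{star}
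\phi\wedge\Omega=\star(\phi\circ J),
\end{equation}
as one sees in a unitary frame. The Ricci form $\rho=\mathrm{Ric}(J\cdot,\cdot)$ represents $2\pi c_1$ and satisfies
\begin{equation}\label{ricci}
\rho=\tfrac12\tr(J\mathcal{R}),\qquad \rho\wedge\Omega=\tfrac12\, s\,d\mu ,
\end{equation}
where $\mathcal{R}(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\tr$ is the real trace. These facts are standard; see \cite[Chapter 2]{besse}, where the curvature tensor has the opposite sign.

For the rest of this section we work at large radius in $\RR^{2m}$, on the cover of one end. Let $dV$ be the Euclidean volume form with the orientation of $d\mu$, so that $d\mu=v\,dV$ with $v=\sqrt{\det g}$. Let $\Gamma=(\Gamma^c_{ba}\,dx^b)$ be the matrix of $1$-forms representing $\nabla$ in the coordinate frame. By (ii), $\Gamma=O(r^{-\tau-1})$.

\begin{lem}\label{limit}
There is a constant orthogonal matrix $J_0$ with $J_0^2=-I$ such that $J=J_0+O(r^{-\tau})$ and $dJ=O(r^{-\tau-1})$.
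\end{lem}

\begin{proof}
The matrix $J$ is bounded, because it is $g$-orthogonal. Since $\nabla J=0$, we have $dJ=J\Gamma-\Gamma J=O(r^{-\tau-1})$. Hence $J$ converges along each ray, with uniform error $O(r^{-\tau})$. Its oscillation on $S_r$ is also $O(r^{-\tau})$, so all rays give the same limit $J_0$. The equations $J^2=-I$ and $g(J\cdot,J\cdot)=g$ pass to the limit.
\end{proof}

We next identify the divergence of the first factor in our identity.

\begin{lem}\label{primitive}
At large radius there is a $1$-form $\theta$ of class $C^1$ such that $d\theta=\rho$ and
$$2\theta_b=\partial_a(vJ^a_b)+O(r^{-2\tau-1}).$$
\end{lem}

\begin{proof}
The matrix $P=\frac12(I-JJ_0)$ satisfies
$$JP=PJ_0,\qquad P=I+O(r^{-\tau}),\qquad dP=O(r^{-\tau-1}).$$
At large radius its columns therefore form a frame in which $J$ has the constant matrix $J_0$. The connection matrix in this frame,
$$A=P^{-1}\Gamma P+P^{-1}dP,$$
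commutes with $J_0$ because $\nabla J=0$. Hence $\tr(J_0\,A\wedge A)=0$, and the form $\theta:=\frac12\tr(J_0A)$ satisfies
$$
d\theta=\tfrac12\tr\bigl(J_0(dA+A\wedge A)\bigr)=\tfrac12\tr(J_0P^{-1}\mathcal{R}P)=\tfrac12\tr(J\mathcal{R})=\rho .
$$
Since $\tr(J_0\,dP)=\frac12\,d(\tr J)=0$, we also have
$$
2\theta=\tr(J\Gamma)+\tr\bigl(J_0(P^{-1}-I)\,dP\bigr)=J^a_c\,\Gamma^c_{ba}\,dx^b+O(r^{-2\tau-1}).
$$
Finally, $\Gamma^a_{ac}=\partial_c\log v$ and $\Gamma^c_{ab}=\Gamma^c_{ba}$, so
$$0=\nabla_aJ^a_b=v^{-1}\partial_a(vJ^a_b)-J^a_c\,\Gamma^c_{ba}.$$
The claim follows, because $v=1+O(r^{-\tau})$.
\end{proof}

\begin{rmk}
The divergence of $J$ enters in a similar way into the formula of Garc\'{\i}a-Prada, Salamon and Trautwein \cite[Definition 2.5]{GST} for the Ricci form of a volume form and an almost-complex structure.
\end{rmk}

Now we can apply the product rule.

\begin{prop}\label{key}
If $\eta$ is any $C^1$ form with $d\eta=\rho$ at large radius, then
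$$
\int_{S_r}(\partial_a g_{a\ell}-\partial_\ell g_{aa})\,\mathbf{n}^\ell\,d\mathfrak{a}
=2\int_{S_r}\eta\wedge\Omega+O(r^{2m-2-2\tau}).
$$
\end{prop}

\begin{proof}
Write $\equiv$ for equality up to $O(r^{-2\tau-1})$, and set $W^{b\ell}=vJ^b_c\,g^{c\ell}$. Then \eqref{star} says that
\begin{equation}\label{dual}
W^{b\ell}\,\partial_\ell\hook dV=dx^b\wedge\Omega ,
\end{equation}
while $J^2=-I$ gives $-v^2g^{a\ell}=(vJ^a_b)\,W^{b\ell}$. By (ii), $\partial_ag^{a\ell}\equiv-\partial_ag_{a\ell}$ and $\partial_\ell(v^2)\equiv\partial_\ell g_{aa}$. Using Lemmas \ref{limit} and \ref{primitive} in the last step, we obtain
\begin{align*}
\partial_a g_{a\ell}-\partial_\ell g_{aa}
&\equiv\partial_a(-v^2g^{a\ell})\\
&=\partial_a(vJ^a_b)\,W^{b\ell}+vJ^a_b\,\partial_aW^{b\ell}\\
&\equiv 2\theta_b\,W^{b\ell}+(J_0)^a_b\,\partial_aW^{b\ell}.
\end{align*}
Multiply by the constant form $\partial_\ell\hook dV$ and sum over $\ell$. By \eqref{dual}, the result is
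\begin{equation}\label{forms}
(\partial_a g_{a\ell}-\partial_\ell g_{aa})\,\partial_\ell\hook dV
\equiv 2\,\theta\wedge\Omega+(J_0)^a_b\,\mathcal{L}_{\partial_a}(dx^b\wedge\Omega).
\end{equation}
The form $dx^b\wedge\Omega$ is closed, so its Lie derivatives are exact by Cartan's formula. As $J_0$ is constant, the last term of \eqref{forms} integrates to zero over $S_r$. Since $\partial_\ell\hook dV$ restricts to $\mathbf{n}^\ell d\mathfrak{a}$, and $S_r$ has area $O(r^{2m-1})$, this proves the claim for $\eta=\theta$.

In general $\eta-\theta$ is closed on the exterior of a ball, which is simply connected. Thus $\eta-\theta=dh$ for some function $h$, and $(\eta-\theta)\wedge\Omega=d(h\Omega)$ also integrates to zero over $S_r$.
\end{proof}

\section{Uniqueness of the End}\label{ends}

For a function $u$, write $d^cu=-du\circ J$. On each end of an ALE K\"ahler manifold, put $\kappa=d^c(r^2/2)$. The following lemma is all the pseudoconvexity that we need.

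\begin{lem}\label{convex}
For large $r$, the form $\kappa\wedge d\kappa\wedge\omega^{m-2}$ restricts to a positive volume form on $S_r/G$, oriented by the outer normal.
\end{lem}

\begin{proof}
Let $\omega_0$ be the Euclidean K\"ahler form of $J_0$, and let $\kappa_0=r\partial_r\hook\omega_0$, so that $d\kappa_0=2\omega_0$. Since $\kappa=-x^aJ^a_b\,dx^b$, Lemma \ref{limit} gives
$$\kappa=\kappa_0+O(r^{1-\tau}),\qquad d\kappa=2\omega_0+O(r^{-\tau}),\qquad \omega=\omega_0+O(r^{-\tau}).$$
Moreover, $\kappa_0\wedge\omega_0^{m-1}=(m-1)!\;r\partial_r\hook dV$. The restriction in question is therefore $\bigl[2(m-1)!\,r+O(r^{1-\tau})\bigr]\,d\mathfrak{a}$.
\end{proof}

For large $R$, let $M_R$ be obtained from $M$ by deleting the region $r>R$ from every end. This is a compact manifold with one smooth boundary component for each end. It is connected, being a deformation retract of $M$.

We will use the classical fact that, on a compact connected manifold with non-empty smooth boundary and a $C^2$ metric, every smooth function on the boundary has a harmonic extension which is $C^2$ up to the boundary. (One minimizes the Dirichlet integral and applies the regularity theory of \cite[Chapters 6 and 8]{GT}.)

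\begin{prop}\label{one}
An ALE K\"ahler manifold of complex dimension $m\geq2$ has exactly one end.
\end{prop}

\begin{proof}
Suppose there are at least two. Fix $R$ so large that Lemma \ref{convex} applies to every component of $\partial M_R$. Let $u$ be the harmonic function on $M_R$ which equals $1$ on one boundary component and $0$ on the others, and put $\beta=d^cu$.

Since $\nabla J=0$, we have $d\beta(X,Y)=\nabla^2u(JX,Y)-\nabla^2u(X,JY)$. Thus $d\beta$ is a real $(1,1)$-form, and its eigenvalues $\lambda_1,\dots,\lambda_m$ relative to $\omega$ have sum $\tr_g\nabla^2u=0$. Diagonalizing $d\beta$ at a point, we find that
\begin{equation}\label{negative}
d\beta\wedge d\beta\wedge\omega^{m-2}
=(m-2)!\sum_{j\neq k}\lambda_j\lambda_k\,d\mu
=-(m-2)!\sum_j\lambda_j^2\,d\mu .
\end{equation}

Because $u$ is locally constant on $\partial M_R$, there is a $C^1$ function $f$ on $\partial M_R$ such that $du=f\,d(r^2/2)$, and hence $\beta=f\kappa$, at each boundary point. After pulling back to the boundary, we get
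$$\beta\wedge d\beta=f\kappa\wedge(df\wedge\kappa+f\,d\kappa)=f^2\,\kappa\wedge d\kappa.$$
Stokes' theorem and \eqref{negative} now give
$$
0\geq\int_{M_R}d\beta\wedge d\beta\wedge\omega^{m-2}
=\int_{\partial M_R}\beta\wedge d\beta\wedge\omega^{m-2}
=\int_{\partial M_R}f^2\,\kappa\wedge d\kappa\wedge\omega^{m-2}.
$$
(The first equality holds for all smooth $1$-forms $\beta$, and so, by approximation, for those of class $C^1$.) By Lemma \ref{convex}, $f$ must vanish identically. Thus $du=0$ along $\partial M_R$, and
$$\int_{M_R}|du|^2\,d\mu=\int_{\partial M_R}u\,{\star du}=0 .$$
Since $M_R$ is connected, $u$ is constant. This contradicts its boundary values.
\end{proof}

\begin{rmk}
Weber \cite{weber} also argues with a harmonic function that separates the boundary components, which he constructs after completing the metric near the boundary. In the present setting no completion or exhaustion is needed. The proof works for any $\tau>0$, in agreement with an observation in \cite{HRS}.
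\end{rmk}

\section{The Mass Formula}\label{proof}

It remains to check that $\clubsuit$ is defined, and then to integrate.

\begin{lem}\label{club}
On an ALE manifold of dimension $2m\geq4$, the natural map $H^2_c(M)\to H^2(M)$ is bijective.
\end{lem}

\begin{proof}
As $M$ is diffeomorphic to the interior of $M_R$, the pair $(M_R,\partial M_R)$ gives an exact sequence of real cohomology groups
$$H^1(\partial M_R)\to H^2_c(M)\to H^2(M)\to H^2(\partial M_R).$$
The outer groups vanish, since each boundary component is finitely covered by $S^{2m-1}$ and $2m-1\geq3$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{formula} and \ref{flat}]
By Proposition \ref{one}, $M$ has one end. Fix any chart on it satisfying (ii), so that $\partial M_R=S_R/G$.

Let $\psi$ be a smooth, closed, compactly supported $2$-form representing $2\pi\clubsuit(c_1)$. Since $\rho$ and $\psi$ both represent $2\pi c_1$ in $H^2(M)$, we have
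$$\rho=\psi+d\eta$$
for some $1$-form $\eta$ on $M$. We may take $\eta$ to be $C^1$ even when $g$ is only $C^2$. Indeed, the anti-canonical bundle is $C^2$-isomorphic to a smooth line bundle, and the connection induced by $g$ differs from a smooth connection by a $1$-form of class $C^1$.

Take $R$ so large that $M_R$ contains the support of $\psi$. By \eqref{ricci} and Stokes' theorem,
$$
\frac12\int_{M_R}s\,d\mu=\int_{M_R}(\psi+d\eta)\wedge\Omega
=\frac{2\pi}{(m-1)!}\langle\clubsuit(c_1),[\omega]^{m-1}\rangle+\int_{S_R/G}\eta\wedge\Omega .
$$
Now apply Proposition \ref{key} to the pull-back of $\eta$ to the cover of the end, and divide by $|G|$. This yields
\begin{multline*}
\int_{S_R/G}(\partial_a g_{a\ell}-\partial_\ell g_{aa})\,\mathbf{n}^\ell\,d\mathfrak{a}\\
=\int_{M_R}s\,d\mu-\frac{4\pi}{(m-1)!}\langle\clubsuit(c_1),[\omega]^{m-1}\rangle+O(R^{2m-2-2\tau}).
\end{multline*}
As $R\to\infty$, the error term tends to zero because $\tau>m-1$, and the integral of $s$ converges by (i). The limit defining the mass therefore exists. Multiplying by $(m-1)!/[4(2m-1)\pi^m]$ gives Theorem \ref{formula}, and Theorem \ref{flat} is the case $s=0$.
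\end{proof}

\end{document}
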